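\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\pagestyle{plain}

\begin{center}
\Large{\bf Stable Cosmic Acceleration and Phantom Line Crossing\\ from a Minimal Momentum}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An infrared cutoff in the form of a minimal momentum has been proposed
as a substitute for dark energy, but the pressure integral on which the
proposal rests is never negative. In this paper, we keep the proposed
particle spectrum, let its infrared length grow with the universe, and
derive the pressure required by energy conservation. We show that the
gas then accelerates the universe, whatever its initial temperature,
and that both the cutoff and the deformation of the momentum are needed
for this. The energy in excess of the rest mass has a phantom phase
only if $P_{min}/m<0.126\ldots$, and this threshold is sharp. For a
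cold gas with $P_{min}\ll m$ the late time expansion has no more
parameters than in $\Lambda$CDM. It gives $w_0=-0.85$ and an exit from
the phantom phase at $z=0.42$, close to the behavior favored by DESI.
We also give an action for the gas whose linear perturbations have
neither ghost nor gradient instabilities. The gas has to be identified
with the dark matter rather than with standard model particles.
\end{abstract}

\section{Introduction}

Many approaches to quantum gravity suggest a shortest resolvable
length, which acts as an ultraviolet cutoff~\cite{KMM}. A similar
limitation is expected at the other end of the scale. Curved space has
no exact plane waves, so momenta cannot be resolved arbitrarily well.
This infrared (IR) cutoff is described by an Extended Uncertainty
Principle (EUP)~\cite{Kempf}, and it is natural to ask whether it is
related to the accelerating expansion of the universe.

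That expansion is usually attributed either to a new component of the
energy-momentum tensor or to a change of the gravitational equations.
The baryon acoustic oscillations measured by DESI, combined with the
microwave background and supernovae, have sharpened the problem. They
favor an equation of state that was below $-1$ in the past and rose
through this value at a redshift near $0.4$~\cite{DESI}. Deformed
uncertainty relations have mostly entered this discussion through the
cosmological equations themselves; see
Refs.~\cite{Gorji,Traces,EUP2025} and, more recently,
Refs.~\cite{Koushiappas,Paliathanasis}.

A more economical possibility is to deform only the particles. In
Ref.~\cite{Lubo}, Lubo studied a gas with a minimal momentum
uncertainty and reported negative pressures in very large volumes,
leaving open whether they suffice for acceleration. In
Ref.~\cite{DeDeo}, DeDeo obtained negative pressure from a
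Lorentz-violating dispersion relation. The authors of Ref.~\cite{Li}
noted that a power-law dependence of the particle energy on the volume
can give a negative constant equation of state. It is also known that
particles of growing mass can drive acceleration~\cite{VAMP} and can
imitate a phantom~\cite{DCK}. The starting point of the present paper
is Ref.~\cite{RRN}, where Roushan, Rashidi and Nozari proposed that a
gas with a minimal momentum accelerates the universe and crosses the
phantom line. They named its energy ``visible energy''. As we explain
in Section 3, the integrals used there cannot give a negative equation
of state, so the proposal has remained without a derivation.

Two further lines of work are close to ours. The variable Chaplygin
gas~\cite{Guo,Jain} and the polytropic Cardassian
models~\cite{Gondolo} are phenomenological families with free
exponents, and one of their members has the limiting density found in
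Section 4. In Ref.~\cite{Kou}, Kou and Lewis showed that a unified dark
fluid with zero sound speed fits current data almost as well as
phantom crossing dark energy. Its equation of state is put in by hand,
using two additional parameters.

Here we derive the equation of state from the spectrum of
Ref.~\cite{RRN}, with the exact relativistic energy and one added
assumption about the IR length. We obtain the conditions for
acceleration, a sharp threshold for the phantom phase, a redshift
dependence with no adjustable shape parameter, and a linearly stable
theory of the perturbations. To our knowledge, none of these has been
obtained before for a gas with a minimal momentum. We use units
$\hbar=c=k_B=1$.

\section{The infrared cutoff at large distances in an expanding space}

The EUP has the form
$\Delta X\,\Delta P\geq\frac12\big(1+\eta(\Delta X)^2\big)$. We take
$\eta>0$, the sign for which it implies a minimal momentum uncertainty.
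In Refs.~\cite{RN,RRN} it is implemented by rescaling the momentum with
the factor $1+\eta x^2$, where $x$ is treated as a number, and by
removing the momenta below a constant $P_{min}$. A particle of mass $m$
then has the levels
\begin{equation}\label{spec}
E=\sqrt{m^2+P^2}\,,\qquad P=p\,(1+\eta x^2)\,,\qquad p\geq P_{min}\,,
\end{equation}
counted with the measure $g_sV d^3p/(2\pi)^3$, where $g_s$ is the
number of internal states and $V$ is the volume. We adopt this
prescription as the definition of the model.

It remains to say what $x$ is. We consider a flat
Friedmann-Robertson-Walker universe with toroidal sections of volume
$V\propto a^3$, containing a conserved number $N=nV$ of these
particles. Our added assumption is that $x$ is a fixed fraction of the
linear size of the space,
\begin{equation}\label{u}
x\propto V^{1/3}\,,\qquad u\equiv\eta x^2=u_0a^2\,,\qquad
\gamma\equiv\frac{d\ln(1+u)}{d\ln a}=\frac{2u}{1+u}\,,
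\end{equation}
with $a=1$ today. Thus $\gamma$ increases from $0$ to $2$. Only $u_0$
and $\epsilon\equiv P_{min}/m$ enter the equation of state of the cold
gas. Since the fraction is free, a relation such as
$P_{min}=\sqrt\eta$ may be imposed without restricting them.

To follow a level during the expansion, we label it by the number of
levels beneath it,
\begin{equation}\label{j}
j=\frac{g_sV}{6\pi^2}\big(p^3-P_{min}^3\big)\,,\qquad
\sigma\equiv\frac{p^3}{P_{min}^3}-1=\frac{6\pi^2j}{g_sVP_{min}^3}\,.
\end{equation}
At fixed $j$ we have $\sigma\propto a^{-3}$, and therefore
\begin{equation}\label{flow}
P=P_{min}(1+u)(1+\sigma)^{1/3}\,,\qquad
\frac{\partial\ln P}{\partial\ln a}\bigg|_j=\gamma-\frac{\sigma}{1+\sigma}\,.
\end{equation}
The last term is the redshift. It is the usual one for
$p\gg P_{min}$, and it switches off as a level approaches the cutoff.
From then on the momentum can only grow.

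\section{Effects of the minimal momentum on the statistics of the late time universe}

Let $f$ be the occupation number of the levels, and let
$\langle\cdots\rangle=N^{-1}\int_0^\infty(\cdots)f\,dj$ denote the
average per particle. The energy is $U=N\langle E\rangle$ and its
density is $\rho=n\langle E\rangle$.

In Ref.~\cite{RRN} the pressure is taken to be
$\frac n3\langle P^2/E\rangle$. This is non-negative for either sign of
$\eta$. The closed forms in Eqs.~(8) and (9) of that paper do not alter
the conclusion. In terms of $\xi=(1+\eta x^2)/\sqrt{mT}$, they are
positive multiples of
\[
\xi^{-3}\int_{\xi P_{min}}^\infty y^2e^{-y^2/2}dy\qquad\text{and}\qquad
\xi^{-3}\int_{\xi P_{min}}^\infty y^4e^{-y^2/2}dy\,.
\]
If they are continued to $\xi<0$, the density changes sign together
with the pressure, and their ratio stays positive. (Equation (10) there
differs from this ratio by a missing factor $P_{min}^2$.) The reported
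value $w\approx-1$ therefore does not follow from them.

However, $\frac n3\langle P^2/E\rangle$ is not the pressure of the
spectrum (\ref{spec}). In
$dU=\int f\,dE\,dj+\int E\,df\,dj$ the second term is the heat, and the
first is the work $-{\cal P}dV$. With Eq.~(\ref{flow}) this gives, for
any distribution,
\begin{equation}\label{press}
{\cal P}=-N\Big\langle\frac{\partial E}{\partial V}\Big|_j\Big\rangle
=\frac n3\bigg\langle\frac{P^2}{E}
\Big(1-\frac{P_{min}^3}{p^3}-\frac{2\eta x^2}{1+\eta x^2}\Big)\bigg\rangle\,.
\end{equation}
The last two terms are absent from Ref.~\cite{RRN}. For the
Maxwell-Boltzmann distribution, Eq.~(\ref{press}) equals
$NT\partial_V\ln\int e^{-E/T}dj=nT-\frac{\gamma n}{3}\langle P^2/E\rangle$,
which is the usual thermodynamic pressure.

We consider two kinds of history. In the \emph{collisionless} case,
$f(j)$ is any fixed distribution with finite $\langle j\rangle$, for
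bosons or fermions. In the \emph{equilibrium} case, $f$ is the
Maxwell-Boltzmann distribution at a constant entropy per particle $s$.
The heat vanishes in both, so that
$\dot\rho+3H(\rho+{\cal P})=0$. Hence Eq.~(\ref{press}) is the pressure
that must appear in Einstein's equations.

Some consequences are immediate. Put $r=m/E$, so that
$P^2/E=E(1-r^2)$. Then $w={\cal P}/\rho$ is the energy-weighted average
of $\frac13(1-r^2)\big(\frac{\sigma}{1+\sigma}-\gamma\big)$, and in
every state
\begin{equation}\label{range}
-\frac23<w<\frac13\,.
\end{equation}
The null and dominant energy conditions thus always hold. If $x$ is
constant or $\eta=0$, the term $\gamma$ is absent and $w\geq0$. If
$P_{min}=0$, the last bracket in Eq.~(\ref{press}) is $1-\gamma>-1$,
and $w>-\frac13$. \emph{Neither the cutoff nor the growing deformation
can accelerate the universe alone.} We now show that together they
always do.

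The first step is to prove that the expansion drives the gas to the
cutoff, in the sense that $\theta\equiv\langle\sigma\rangle\to0$. In
the collisionless case, $\theta\propto a^{-3}$ by Eq.~(\ref{j}). In the
equilibrium case, denote quantities at $p=P_{min}$ by a star, and
regard $j$ as a function of $y=(E-E_*)/T$. Integration by parts gives
\begin{equation}
Z\equiv\int e^{-y}dj=\int_0^\infty j\,e^{-y}dy\,,\qquad
Z\langle j\rangle=\frac12\int_0^\infty j^2e^{-y}dy\,.
\end{equation}
Now $p$ is concave in $E$, and $(p^3-P_{min}^3)^{1/3}$ is increasing
and concave in $p$. So $j^{1/3}$ is concave in $y$ and vanishes at
$y=0$, which makes $j/y^3$ non-increasing. We can then use the
comparison argument familiar from Berwald's inequality. With $c=Z/6$,
the function $j-cy^3$ has zero integral against $e^{-y}$. It is
non-negative below some $y_1$ and non-positive above it. Because
$h(y)=j+cy^3$ is increasing,
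\begin{equation}
\int_0^\infty(j^2-c^2y^6)e^{-y}dy
=\int_0^\infty(j-cy^3)\big[h(y)-h(y_1)\big]e^{-y}dy\leq0\,.
\end{equation}
Therefore $2Z\langle j\rangle\leq720c^2$, that is,
$\langle j\rangle\leq10Z$. The entropy per particle is
$s=1+\ln(Z/N)+\langle y\rangle$, so $Z\leq Ne^{s-1}$, and
\begin{equation}\label{theta}
\theta\leq\frac{60\pi^2e^{s-1}\,n}{g_sP_{min}^3}\propto a^{-3}\,.
\end{equation}

The second step is to control the equation of state in terms of
$\theta$. We split the density into the rest mass and the remainder,
\begin{equation}\label{split}
\rho=mn+\rho_v\,,\qquad \rho_v=n\langle K\rangle\,,\qquad K=E-m\,,\qquad
w_v=\frac{{\cal P}}{\rho_v}\,.
\end{equation}
The subscript recalls the ``visible energy''. An observer who treats
$mn\propto a^{-3}$ as dust will call $\rho_v$ dark energy and will
measure $w_v$ as its equation of state. Since $P^2/E=K(1+r)$,
\begin{equation}\label{W}
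w_v=\frac{\langle KW\rangle}{\langle K\rangle}\,,\qquad
W=\frac{1+r}{3}\Big(\frac{\sigma}{1+\sigma}-\gamma\Big)\,,\qquad
W_*=-\frac{\gamma}{3}(1+r_*)\,.
\end{equation}
Let $\chi=(1+\sigma)^{1/3}=P/P_*$. From $d\ln K/d\ln P=1+r\leq2$ and
$d\ln E/d\ln P\leq1$ we get $1\leq K/K_*\leq\chi^2$ and
$0\leq r_*-r\leq1-\chi^{-1}$. It follows that
\begin{equation}
0\leq\frac{K}{K_*}(W-W_*)
=\frac{K}{3K_*}\Big[\frac{(1+r)\sigma}{\chi^3}+\gamma(r_*-r)\Big]
\leq\frac23\Big[\frac{\sigma}{\chi}+\chi^2-\chi\Big]\leq\frac89\,\sigma\,.
\end{equation}
The last step uses $\chi^2-\chi\leq\sigma/3$, which is the same as
$(\chi-1)^3\geq0$. Averaging, and using $\langle K\rangle\geq K_*$ and
$\chi^2\leq1+\frac23\sigma$, we find for every distribution
\begin{equation}\label{sandwich}
0\leq w_v-W_*\leq\frac89\,\theta\,,\qquad
1\leq\frac{\rho_v}{nK_*}\leq1+\frac23\,\theta\,.
\end{equation}

As $a\to\infty$ we have $\theta\to0$, $\gamma\to2$, $r_*\to0$ and
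$K_*/m\to\infty$. Consequently
\begin{equation}\label{late}
w\to-\frac23\,,\qquad \rho\simeq nP_{min}u_0a^2\propto a^{-1}\,.
\end{equation}
This density eventually dominates ordinary matter and radiation.
\emph{For every $P_{min}>0$ and $\eta>0$, and for every history of
either kind, the expansion accelerates at all sufficiently late times.}
The lower bound in Eq.~(\ref{range}) is approached and cannot be
improved.

\section{Equation of State Parameter and the Phantom Line Crossing}

We now take the gas to be cold, $\theta=0$, and drop the stars. The
error made for a warm gas is bounded by Eq.~(\ref{sandwich}). We add
undeformed baryons and neglect radiation. Let $\Omega_c$ and $\Omega_b$
be the present density parameters of $mn$ and of the baryons, and put
$b=\Omega_b/\Omega_c$. Then
\begin{equation}\label{cold}
r=\frac{1}{\sqrt{1+\epsilon^2(1+u)^2}}\,,\qquad
\frac{H^2}{H_0^2}=\frac{\Omega_b+\Omega_c/r}{a^3}\,,\qquad
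w_{tot}=-\frac{\gamma}{3}\,\frac{1-r^2}{1+br}\,.
\end{equation}
Since $\gamma$ increases and $r$ decreases with time, $w_{tot}$
decreases strictly from $0$ to $-\frac23$. There is exactly one
transition from deceleration to acceleration.

To locate the phantom phase, we substitute
$1+u=\sqrt{1-r^2}/(\epsilon r)$ in Eq.~(\ref{W}) and obtain
\begin{equation}\label{wv}
w_v=-\frac23(1+r)\Big(1-\frac{\epsilon r}{\sqrt{1-r^2}}\Big)\,.
\end{equation}
Rearranging, $w_v<-1$ holds precisely when
\begin{equation}\label{G}
\epsilon<F(r)\equiv\frac{2r-1}{2r}\sqrt{\frac{1-r}{1+r}}\,.
\end{equation}
The function $F$ is positive only for $\frac12<r<1$, vanishes at both
ends of this interval, and satisfies
\begin{equation}
\frac{F'}{F}=\frac{1+r-3r^2}{r(2r-1)(1-r^2)}\,.
\end{equation}
It therefore rises to a single maximum and then falls. The maximum is
\begin{equation}\label{ec}
\epsilon_c=F\Big(\frac{1+\sqrt{13}}{6}\Big)=0.126\ldots
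\end{equation}
During the expansion $r$ runs from $(1+\epsilon^2)^{-1/2}$ to $0$. For
larger values of $r$ we have $F\leq\frac14\sqrt{1-r^2}/r\leq\epsilon/4$,
so the whole interval defined by Eq.~(\ref{G}) is traversed.

We conclude that \emph{for $P_{min}<\epsilon_c m$ the cold gas crosses
the phantom line exactly twice, first downward and then upward, while
for $P_{min}\geq\epsilon_c m$ it has no phantom phase.} The second
statement holds for every state, because $w_v\geq W_*$. A warm gas is
in the phantom phase whenever $W_*+\frac89\theta<-1$, and it must later
leave it by Eq.~(\ref{late}). The phantom behavior belongs to the split
(\ref{split}), as in Ref.~\cite{DCK}. The gas as a whole obeys
Eq.~(\ref{range}).

For small $\epsilon$, Eq.~(\ref{G}) places the entry into the phantom
phase at $u\simeq3$ and the exit at
$r=\frac12+\frac{\sqrt3}{2}\epsilon+O(\epsilon^2)$. The natural regime
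for an IR cutoff is $P_{min}\ll m$, so we let $\epsilon\to0$ with
$\epsilon u_0$ fixed. The entry then recedes to high redshift. Flatness
fixes the one remaining constant through
$r_0=\Omega_c/(1-\Omega_b)$, and we arrive at
\begin{equation}\label{H}
\frac{H^2}{H_0^2}=\frac{\Omega_b}{a^3}
+\sqrt{\frac{\Omega_c^2}{a^6}+\frac{(1-\Omega_b)^2-\Omega_c^2}{a^2}}\,,
\end{equation}
\begin{equation}\label{main}
w_v=-\frac23(1+r)\,,\qquad
r=\frac{mn}{mn+\rho_v}=\Big[1+\frac{r_0^{-2}-1}{(1+z)^4}\Big]^{-1/2}\,.
\end{equation}
At a given $r$, this differs from Eq.~(\ref{wv}) by less than $4/(3u)$.
The square root in Eq.~(\ref{H}) is the density of a variable Chaplygin
gas with pressure $-A\,a^{-2}/\rho$~\cite{Guo}. Here both the square
root and the exponent are dictated by the spectrum.

Equation (\ref{H}) contains only $H_0$, $\Omega_c$ and $\Omega_b$, as
flat $\Lambda$CDM does. The parameter $w_v$ rises from $-\frac43$ to
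$-\frac23$, and \emph{it crosses $-1$ exactly when $\rho_v$ equals the
rest mass density of the gas}. The present value, the present slope and
the crossing redshift are
\begin{equation}\label{pred}
w_0=-\frac23(1+r_0)\,,\qquad
-\frac{dw_v}{da}\Big|_{a=1}=-\frac43r_0(1-r_0^2)\,,\qquad
(1+z_c)^4=\frac{r_0^{-2}-1}{3}\,.
\end{equation}
Acceleration begins when $2r^2+br=1$.

The quadratic form of the EUP is essential. If $\eta x^2$ is replaced
by $\eta x^\nu$, the same limit gives $\gamma=\nu$ and
$w_v=-\frac\nu3(1+r)$. This crosses $-1$ only for $\frac32<\nu<3$, so
$\nu=2$ is the only integer power that produces such a crossing.

For $\Omega_c=0.26$ and $\Omega_b=0.05$, Eq.~(\ref{pred}) gives
$w_0=-0.85$, a slope of $-0.34$ and $z_c=0.42$, and acceleration begins
at $z=0.76$. For the form $w_0+w_az/(1+z)$, the combination of DESI
DR2, the microwave background and Pantheon+ gives
$w_0=-0.838\pm0.055$ and $w_a=-0.62^{+0.22}_{-0.19}$~\cite{DESI}. Our
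curve is not linear in $a$, so its present slope is not the fitted
$w_a$, and we compare the two curves directly in Table 1. They agree to
within $0.04$ at each listed redshift, although no parameter was
adjusted to the shape. This is not a likelihood analysis. Other
supernova samples prefer faster evolution, for example $w_0=-0.75$ and
$w_a=-0.83$ with DES Y5~\cite{Kou}, and the agreement with them is
poorer.

\begin{table}[h]
\begin{center}
\begin{tabular}{l|cccccc}
$z$ & $0$ & $0.25$ & $0.5$ & $1$ & $1.5$ & $2$\\ \hline
Eq.~(\ref{main}) & $-0.85$ & $-0.94$ & $-1.03$ & $-1.17$ & $-1.25$ & $-1.29$\\
Central values of Ref.~\cite{DESI} & $-0.84$ & $-0.96$ & $-1.04$ & $-1.15$ & $-1.21$ & $-1.25$
\end{tabular}
\end{center}
\caption{\small The equation of state of the effective dark energy,
evaluated from the two closed formulas.}
\end{table}

\section{Stability of the Accelerating Phase and the Infrared Length}

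The background does not determine the perturbations. If $x$ followed
the local density, $x\propto n^{-1/3}$, the gas would be barotropic. In
the limit (\ref{main}) its sound speed would be
\begin{equation}
\frac{d{\cal P}}{d\rho}=\frac23\,\frac{(1-r^2)(2r^2-1)}{1+2r^2}\,,
\end{equation}
which is negative throughout the accelerating phase. This is the
well-known failure of barotropic unified models~\cite{Sandvik}. An IR
length, however, can be a property of the space as a whole, as in
Eq.~(\ref{u}). We show that this reading admits a stable theory.

Let $\tau$ be the proper time of the gas, and let $U(V)$ be its energy
along one of the histories of Section 3. With $M_{pl}^2=1/8\pi G$, we
take
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\Big[\frac{M_{pl}^2}{2}R
-\frac\lambda2\big(\partial_\mu\tau\,\partial^\mu\tau+1\big)\Big]
-\int d\tau'\,U\big(V(\tau')\big)\,,
\end{equation}
where $V(\tau')=\int d^4x\sqrt{-g}\,\delta(\tau-\tau')$. The multiplier
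$\lambda$ makes $v_\mu=-\partial_\mu\tau$ a unit geodesic field, and
$V(\tau')$ is then the volume of the slice $\tau=\tau'$. The first
integral describes irrotational dust coupled to gravity. Adding a
prescribed potential for $\tau$ to it is known to give a fluid with
zero sound speed~\cite{LSV,CMV}. Our action has no free potential. Its
place is taken by the energy of the gas.

The variation of the last term is
$\int d\tau'\,{\cal P}(\tau')\,\delta V(\tau')$ with
${\cal P}=-U'(V)$, which is Eq.~(\ref{press}). This equals the
variation of $\int d^4x\sqrt{-g}\,{\cal P}(\tau)$ with the function
${\cal P}(\cdot)$ held fixed. The field equations are therefore
Einstein's equations with
\begin{equation}
T_{\mu\nu}=\lambda v_\mu v_\nu+{\cal P}(\tau)g_{\mu\nu}\,,\qquad
\rho_{tot}=\lambda-{\cal P}\,,\qquad
\nabla_\mu(\rho_{tot}v^\mu)=-{\cal P}\,\nabla_\mu v^\mu\,.
\end{equation}
Since ${\cal P}$ is uniform on each slice, integrating the last
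equation over the slice gives
$\frac{d}{d\tau}\int\rho_{tot}\,dV=-{\cal P}\dot V=\dot U$. Hence
\begin{equation}\label{total}
\int\rho_{tot}\,dV=U(V)+M_b\,.
\end{equation}
We identify the constant $M_b$ with the mass of the baryons, which we
take to move with the gas. The homogeneous solutions are thus those of
the previous sections. Moreover, Eq.~(\ref{total}) is exact for
inhomogeneous solutions as long as the flow is smooth.

For scalar perturbations we choose $t=\tau$. The constraint sets the
lapse to one, and the lapse equation only determines $\lambda$. We
write
\begin{equation}
ds^2=-dt^2+a^2e^{2\zeta}\delta_{ij}(dx^i+N^idt)(dx^j+N^jdt)\,,\qquad
N^i=\partial_i\psi/a^2\,.
\end{equation}
For modes with $k\neq0$ the change of $V$ is of second order, so the
last term of Eq.~(\ref{action}) contributes only
$\int a^3e^{3\zeta}{\cal P}(t)\,d^3x\,dt$ to the quadratic action. The
extrinsic curvature is
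\[
{\cal K}^i{}_j=(H+\dot\zeta-N^l\partial_l\zeta)\delta^i_j
-\partial_i\partial_j\psi/a^2\,.
\]
In $a^3e^{3\zeta}({\cal K}_{ij}{\cal K}^{ij}-{\cal K}^2)$, the terms
containing both $H$ and $\psi$ add up to the divergence
$4Ha^3\partial_i(e^{3\zeta}N^i)$, and the terms quadratic in $\psi$
cancel on integration by parts. After integrating the term in
$H\dot\zeta$ by parts, the terms without derivatives of $\zeta$ carry
the factor $M_{pl}^2(2\dot H+3H^2)+{\cal P}$, which vanishes on the
background. The spatial curvature contributes
$M_{pl}^2a(\partial\zeta)^2$. For each real Fourier mode we are left
with
\begin{equation}\label{L2}
L=M_{pl}^2\big[-3a^3\dot\zeta^2-2ak^2\psi\dot\zeta+ak^2\zeta^2\big]\,.
\end{equation}
We replace $\psi$ by the variable
$Q=-a\zeta/H-a\psi-3a^3\dot\zeta/(2k^2)$ and define
$\beta=-\dot H/H^2=\frac32(1+w_{tot})$. Using
$\frac{d}{dt}(a/H)=a(1+\beta)$ and dropping a total derivative, we get
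$L=-M_{pl}^2k^2(2\zeta\dot Q+a\beta\zeta^2)$. Now $\zeta$ is auxiliary,
$\zeta=-\dot Q/(a\beta)$, and eliminating it gives
\begin{equation}\label{LQ}
L=\frac{M_{pl}^2k^2}{a\beta}\,\dot Q^2\,.
\end{equation}
By Eq.~(\ref{range}), $\beta>\frac12$ in every state. \emph{There is a
single scalar mode, as for dust. Its kinetic energy is positive and its
sound speed is zero at all times, including both phantom crossings.}
This agrees with the known condition $\lambda>0$ for such
fluids~\cite{Barvinsky}. Tensor modes do not change $V$ and propagate
as in general relativity.

The scalar mode can be solved for on all scales. Equation (\ref{L2})
gives $\dot\zeta=0$ and $\dot\psi=-(\zeta+H\psi)$. The two sides of the
second relation are the two Bardeen potentials, so both equal
$\Phi=HQ/a$. Integrating $\dot Q=-a\beta\zeta$, we find
\begin{equation}\label{Phi}
\Phi=-\zeta\,(1-I)+C\,\frac Ha\,,\qquad
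I=\frac Ha\int_0^ta\,dt'
=\int_0^1dy\,\exp\Big[-\int_y^1\beta(ay')\frac{dy'}{y'}\Big]\,,
\end{equation}
where $C$ is the constant amplitude of a decaying mode. For the cold
gas, $\beta(a)$ decreases strictly from $\frac32$ to $\frac12$ by
Eq.~(\ref{cold}). Hence $I$ increases strictly from $\frac25$ to
$\frac23$. The potential of the growing mode is constant in the matter
era, then decays monotonically and independently of scale, and tends to
$\frac59$ of its initial value. The oscillations and blow-up of the
barotropic model do not occur.

\section{Conclusion}

We have studied a gas with a minimal momentum and a quadratic EUP
deformation whose length scale grows with the universe. Its pressure,
Eq.~(\ref{press}), contains two terms that were missing from the
visible energy proposal. With these terms the gas accelerates the
universe for any initial temperature, while respecting the dominant
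energy condition. A phantom phase requires $P_{min}<\epsilon_cm$, and
for a cold gas this condition is also sufficient. When $P_{min}\ll m$,
the cold gas has the equation of state (\ref{main}), fixed entirely by
the matter densities, and leaves the phantom phase when its effective
dark energy equals its rest mass density. The action (\ref{action})
realizes these histories with stable linear perturbations.

The result has definite limits. The spectrum (\ref{spec}) and the
scaling (\ref{u}) are assumptions, and we have not derived them from an
operator algebra. The action (\ref{action}) is one consistent
extension to inhomogeneous space. It is nonlocal through the total
volume and applies before caustics form. The product $\epsilon u_0$
must be chosen to give the observed density, just as $\Lambda$ must be.
Finally, the present value $P\simeq3.5\,m$ cannot apply to baryons or
electrons, so the deformed species has to be the dark matter. What the
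minimal momentum removes is the need for a separate dark energy
component. The next step is a fit of Eqs.~(\ref{H}) and (\ref{Phi}) to
the data, which can exclude the model because its late time expansion
has no shape parameter to adjust.

\end{document}
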